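\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\co}{\mathrm{co}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\title[Non-concavity of the multi-bubble profile]{The least perimeter of planar bubble clusters\\ is not a concave function of the areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

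\begin{document}

\begin{abstract}
Heppes asked whether the least perimeter needed to enclose and separate $N$ given volumes is a concave function of these volumes. In $\R^n$ this is known for $N\le n+1$. We prove that it is false in the plane, and on every closed surface, for all sufficiently large $N$. No minimizer has to be identified. By improved convergence, concavity would force the second variation of a generic minimizer to be non-positive on a space of dimension $N$. This makes the pressure almost affine wherever the minimizer is close to a honeycomb. We then prescribe the areas of a conformal honeycomb crossed by walls of dislocations. For these areas Hales' inequality shows that minimizers are close to honeycombs outside a small set, and that their pressure is close to a step function with too many steps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
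The improved convergence theorems of \cite{CLM16,LM17} state that almost-minimizing clusters converging in $L^1$ to a regular limit are eventually small deformations of that limit, singular points included. Leonardi and Maggi deduce in \cite{LM17} that isoperimetric clusters with volumes close to a given vector fall into finitely many diffeomorphism classes. In this paper the same principle is used to differentiate the least perimeter twice with respect to the volumes. Our aim is to answer a question of Heppes \cite[Problem 4]{SM96} (see also the introduction of \cite{MN23}): is the least perimeter a concave function of the volumes?

The previous results we know of are all affirmative. Hutchings \cite{Hut97} proved concavity for two bubbles, and its consequences on connectedness entered the proof of the double bubble theorem \cite{HMRR02}. Milman and Neeman \cite{MN23} proved it for $N\le n$ bubbles in $\mathbb S^n$ and $\R^n$. They also showed that the perimeter of standard bubbles is concave for $N\le n+1$. The recent proofs of Sullivan's multi-bubble conjecture, in \cite{Wan26} for $N\le n$ and in \cite{MB26a,MB26b,MB26c} for the remaining case, thus give concavity for $N\le n+1$. In the plane, minimizers in this range have been known since \cite{Wic04}. Beyond it they have been identified only in very special cases, such as four equal areas \cite{PT20}. We show that concavity does not hold in general.

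\subsection{Clusters and the isoperimetric profile}
A planar $N$-cluster $\E$ consists of essentially disjoint sets $\E(1),\dots,\E(N)\subset\R^2$, its chambers, each with finite perimeter and with positive and finite area. The complement $\E(0)$ of their union is the exterior chamber. We write
\[
\vol(\E)=(|\E(h)|)_{h=1}^N,\qquad P(\E)=\frac12\sum_{h=0}^NP(\E(h)),\qquad
\mathrm d(\E,\F)=\frac12\sum_{h=0}^N|\E(h)\Delta\F(h)|.
\]
The \emph{isoperimetric profile} is
\[
I_N(m)=\inf\{P(\E):\vol(\E)=m\},\qquad m\in\R^N_+=(0,\infty)^N,
\]
and a cluster attaining the infimum is called \emph{isoperimetric}. A cluster $\E$ is \emph{$(\Lambda,r_0)$-minimizing} if $P(\E)\le P(\F)+\Lambda\,\mathrm d(\E,\F)$ for all $\F$ that agree with $\E$ outside a compact subset of a disk of radius less than $r_0$.

\subsection{Plateau's laws and improved convergence}
For the following classical facts see \cite{Alm76,Mor94,Wic04} and \cite[Part IV]{Mag12}.

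\begin{theoremletter}\label{thm plateau}
Let $N\ge2$. Isoperimetric clusters exist for every $m\in\R^N_+$. Up to null sets, such a cluster $\E$ has open chambers, and $\pa\E=\bigcup_h\pa\E(h)$ is a connected finite union of circular arcs and segments (edges). They meet only at their endpoints (vertices), in threes and at $120$ degrees. Each edge separates two distinct chambers. There are pressures $p_0=0,p_1,\dots,p_N$ such that an edge between $\E(h)$ and $\E(k)$ has curvature $p_h-p_k$ with respect to the unit normal $\nu_{hk}$ pointing from $\E(h)$ to $\E(k)$.
\end{theoremletter}

Connectedness of $\pa\E$ follows from the other assertions, by sliding one component until it touches another. The chambers themselves are not claimed to be connected. We need the planar case of improved convergence, \cite[Theorem 1.5]{CLM16}, in the following weaker form.

\begin{theoremletter}\label{thm ic}
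Let $\E$ be a planar isoperimetric cluster, and let $\E_j$ be $(\Lambda,r_0)$-minimizing clusters with $\mathrm d(\E_j,\E)\to0$. For $j$ large there are homeomorphisms $f_j:\pa\E\to\pa\E_j$ which map each edge diffeomorphically onto an edge, and which converge to the identity in $C^1$ on each edge.
\end{theoremletter}

\subsection{The non-concavity theorem and some consequences}

\begin{theorem}\label{thm main}
There exists $N_0$ such that $I_N$ is not concave on $\R^N_+$ for any $N\ge N_0$.
\end{theorem}

\begin{corollary}\label{cor main}
Let $N\ge N_0$.
\begin{enumerate}
\item[(i)] The set $\{I_N\ge1\}$ is not convex. Hence no strictly increasing function of $I_N$ is concave.
\item[(ii)] The $N$-bubble isoperimetric profile of a closed connected Riemannian surface, for example $\mathbb S^2$, is not concave.
\end{enumerate}
\end{corollary}

\begin{remark}
{\rm The proof is by contradiction and gives no value of $N_0$. It relies on the honeycomb theorem, and so it does not decide the question in $\R^n$ for $n\ge3$ and $N\ge n+2$.}
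\end{remark}

Here is the mechanism. In a honeycomb one can change the areas of the cells by moving each edge parallel to itself. If the edges are slightly curved, the second variation along these motions is, to first order, a quadratic form whose coefficients are the second differences of the pressure. By the Gauss--Bonnet formula its diagonal vanishes, so it is indefinite unless it is zero. Concavity therefore requires an estimate of the type $|\nabla^2p|\le C|\nabla p|^2$, and we choose areas for which this is impossible.

Several ingredients have earlier sources. The passage from concavity to connectedness goes back to \cite{Hut97}. Quantitative forms of Hales' inequality, and their use for counting defects when the areas are equal, are found in \cite{CM16,CDM25}. The description of the pressure as a discrete potential, and the approximation of $I_N(m)$ by $12^{1/4}\sum\sqrt{m_h}$, appear in \cite{GJJF01}. Conformal images of the honeycomb \cite{DWC04} and walls of dislocations \cite{RS50} are familiar in physics.

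\subsection{Organization of the paper}
Section \ref{sec second} derives from concavity and Theorem \ref{thm ic} a condition on the second variation. Section \ref{sec honey} describes minimizers with almost equal areas. Section \ref{sec pressure} contains the estimate on the pressure, and section \ref{sec walls} the choice of the areas. Theorem \ref{thm main} and Corollary \ref{cor main} are proved in section \ref{sec proof}. The second variation formula is recalled in Appendix \ref{appendix}.

\section{Concavity and second variation}\label{sec second}

Merging the last chamber with the exterior, or adding a distant disk, gives
\[
I_N(m)\le I_{N+1}(m,t)\le I_N(m)+2\sqrt{\pi t}.
\]
Thus $I_N$ is concave whenever $I_{N+1}$ is, and Theorem \ref{thm main} will follow once we disprove that
\begin{equation}\label{hp}
\mbox{$I_N$ is concave on $\R^N_+$ for every $N$.}
\end{equation}
Note that \eqref{hp} makes each $I_N$ locally Lipschitz. We always take $N\ge2$.

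\subsection{Connectedness}
A \emph{polygon} will be a Jordan domain $U$ bounded by $n(U)\ge2$ circular arcs or segments, with interior angles of $120$ degrees. We denote by $n_h$ the number of edges of $\E(h)$.

\begin{lemma}\label{lemma connected}
If \eqref{hp} holds and $\E$ is isoperimetric, then $\E(0)$ is connected, $\E(1),\dots,\E(N)$ are polygons, and $\sum_{h=0}^N(n_h-6)=-12$.
\end{lemma}

\begin{proof}
Let $m=\vol(\E)$, let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\R^N$, and let $\mathbf e_0=0$. Suppose that $\E(h)$ is disconnected, and let $t_0$ be the area of one of its bounded components. The function $\varphi(t)=I_{N+1}(m-t\mathbf e_h,t)$ is concave on $(0,|\E(h)|)$. Merging the chambers $h$ and $N+1$ shows that $\varphi\ge I_N(m)$. Giving a new label to the chosen component shows that equality holds at $t_0$. Hence $\varphi\equiv I_N(m)$.

On the other hand, a chamber of area $t$ has perimeter at least $2\sqrt{\pi t}$, and shares at least the fraction $1/(N+1)$ of it with some chamber $k\in\{0,\dots,N\}$. Merging these two chambers gives
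\[
\varphi(t)\ge I_N(m-t\mathbf e_h+t\mathbf e_k)+\frac{2\sqrt{\pi t}}{N+1}>I_N(m)
\]
for small $t$, a contradiction.

The chambers are therefore the faces of the connected trivalent graph $\pa\E$. This graph has no bridge, because every edge separates distinct chambers. So it has no loop and no cut vertex, and its faces are bounded by simple cycles. The last assertion is Euler's formula.
\end{proof}

\subsection{The second variation}
Let $\E$ be isoperimetric. An edge $e$ has length $\ell_e$ and curvature $\kappa_e$, and $\co_{e,v}$ is its outer unit conormal at an endpoint $v$. If the chambers $h,k,l$ meet at $v$, then $\nu_{hk}+\nu_{kl}+\nu_{lh}=0$ at $v$. So there is a unique $\xi_v\in\R^2$, the \emph{pressure gradient} at $v$, such that
\begin{equation}\label{xi}
\xi_v\cdot\nu_{hk}(v)=p_k-p_h\qquad\mbox{for each pair of chambers $h,k$ at $v$.}
\end{equation}
If $e$ separates $h$ from $k$, and $l,l'$ are the third chambers at its endpoints $v,v'$, we set
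\[
w_e=p_h+p_k-p_l-p_{l'}.
\]
Since $\co_{e,v}=(\nu_{hl}+\nu_{kl})/\sqrt3$, we have
\begin{equation}\label{w}
\xi_v\cdot\co_{e,v}=\frac{2p_l-p_h-p_k}{\sqrt3},\qquad
\xi_v\cdot\co_{e,v}+\xi_{v'}\cdot\co_{e,v'}=-\frac{2w_e}{\sqrt3}.
\end{equation}

A \emph{normal field} $u$ assigns to each edge between chambers $h$ and $k$ a function $u_{hk}=-u_{kh}$ of class $H^1$, in such a way that $u_{hk}+u_{kl}+u_{lh}=0$ at every vertex. We define $V(u)\in\R^N$ and $Q(u)$ by
\begin{equation}\label{Q}
\begin{split}
V(u)_h&=\sum_{k\ne h}\int_{\pa\E(h)\cap\pa\E(k)}u_{hk},\\
Q(u)&=\sum_e\Big\{\int_e\big(|u'|^2-\kappa_e^2u^2\big)+\sum_{v\in e}(\xi_v\cdot\co_{e,v})\,u|_e(v)^2\Big\}.
\end{split}
\end{equation}
If $\E_t$ is a smooth deformation of $\E$ with initial normal velocity $u$, and $p=(p_1,\dots,p_N)$, then at $t=0$
\begin{equation}\label{variations}
\frac{d}{dt}\vol(\E_t)=V(u),\quad \frac{d}{dt}P(\E_t)=p\cdot V(u),\quad
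\frac{d^2}{dt^2}\big(P(\E_t)-p\cdot\vol(\E_t)\big)=Q(u).
\end{equation}
By minimality,
\begin{equation}\label{stable}
Q(u)\ge0\qquad\mbox{for every normal field $u$ with $V(u)=0$.}
\end{equation}
See Appendix \ref{appendix}. We say that an isoperimetric cluster is \emph{of concave type} if there is a linear map $\alpha\mapsto u^\alpha$ from $\R^N$ to its normal fields such that
\begin{equation}\label{concave type}
V(u^\alpha)=\alpha,\qquad Q(u^\alpha)\le0,\qquad\forall\alpha\in\R^N.
\end{equation}

\subsection{Smooth families of minimizers}
Any deformation of a minimizer bounds $I_N$ from above. To deduce \eqref{concave type} from \eqref{hp} we need deformations made of minimizers, and these come from improved convergence.

\begin{proposition}\label{prop generic}
If \eqref{hp} holds, then for a dense set of $m\in\R^N_+$ there is an isoperimetric cluster of concave type with areas $m$, whose pressures satisfy
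\begin{equation}\label{supergradient}
I_N(m')\le I_N(m)+p\cdot(m'-m),\qquad\forall m'\in\R^N_+.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step one}: Fix a closed cube $K\subset\R^N_+$. Let $\mathcal M$ be the family of the isoperimetric clusters with areas in $K$ and barycenter at the origin. Their boundaries are connected and have bounded length, so they lie in a fixed disk. As $I_N$ is continuous and $P$ is lower semicontinuous, $\mathcal M$ is compact for $\mathrm d$. If $\E\in\mathcal M$ and $\F$ agrees with $\E$ outside a small disk, then
\[
P(\E)=I_N(\vol(\E))\le I_N(\vol(\F))+\Lambda\,\mathrm d(\E,\F)\le P(\F)+\Lambda\,\mathrm d(\E,\F),
\]
because $I_N$ is Lipschitz near $K$. So all the elements of $\mathcal M$ are $(\Lambda,r_0)$-minimizing, with the same constants.

\medskip

\noindent{\it Step two}: We cover $\mathcal M$ by finitely many analytic families. An arc with endpoints $v\ne v'$ is determined by its signed half-angle $\theta\in(-\pi,\pi)$, through the parametrization
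\[
[-1,1]\ni s\mapsto\frac{v+v'}2+\frac{v'-v}2\,\frac{e^{i\theta s}-\cos\theta}{i\sin\theta},
\]
which is analytic also at $\theta=0$. Given $\E\in\mathcal M$, list its vertices and half-angles in a vector $y_0$. For $y$ in a small closed cube $Y$ centered at $y_0$, the corresponding arcs bound a cluster $\E^y$ isotopic to $\E$. Moreover $P(\E^y)$ and $\vol(\E^y)$ are analytic in a neighborhood of $Y$.

Let $\E_j\in\mathcal M$ converge to $\E$. By Theorem \ref{thm ic}, for $j$ large $\pa\E_j$ has the same graph as $\pa\E$, and its vertices and half-angles converge to those of $\pa\E$. The labels of the faces agree by $L^1$ convergence. Hence $\{\E^y:y\in Y\}$ contains a neighborhood of $\E$ in $\mathcal M$. By compactness, finitely many such families, with parameter cubes $Y_1,\dots,Y_q$, cover $\mathcal M$.

\medskip

\noindent{\it Step three}: Let $Z_i$ be the set of those $y\in Y_i$ such that $\vol(\E^y)\in K$ and
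\[
P(\E^y)\le P(\E^{y'})\quad\mbox{for all $y'\in Y_1\sqcup\dots\sqcup Y_q$ with $\vol(\E^{y'})=\vol(\E^y)$.}
\]
By step two, $\E^y$ is isoperimetric for $y\in Z_i$, and the images of the sets $Z_i$ under $\vol$ cover $K$. Each $Z_i$ is defined by a first order formula involving analytic functions restricted to cubes. It is therefore globally subanalytic, and a finite union of smooth submanifolds \cite{DM96}. By Sard's theorem, the restriction of $\vol$ to one of them is a submersion at some point. We get a smooth map $m\mapsto y(m)$, defined on an open subset of $K$, with
\[
\vol(\E^{y(m)})=m,\qquad P(\E^{y(m)})=I_N(m).
\]
Fix $m$ in this set and let $u^\alpha$ be the initial normal velocity of $t\mapsto\E^{y(m+t\alpha)}$. By \eqref{variations}, $V(u^\alpha)=\alpha$, $p=\nabla I_N(m)$ and $Q(u^\alpha)=\nabla^2I_N(m)[\alpha,\alpha]$. Both \eqref{concave type} and \eqref{supergradient} now follow from \eqref{hp}.
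\end{proof}

\section{Structure of isoperimetric clusters with almost equal areas}\label{sec honey}

In this section we estimate the number of chambers that are far from being regular hexagons. Set $\mu=12^{1/4}$ and $b=2/\mu$. The regular hexagon of unit area has perimeter $2\mu$, and its translates by the lattice
\[
\LL=b\,(i\Z+e^{i\pi/6}\Z)
\]
tile the plane. For an oriented arc $e$, let $x_e$ be the signed area enclosed by $e$ followed by its reversed chord. Let $\tau(x)=\max\{-1/2,\min\{x,1/2\}\}$. We use the following case of Hales' hexagonal isoperimetric inequality \cite[Theorem 4]{Hal01}.

\begin{theoremletter}\label{thm hales}
Consider a closed curve, not necessarily simple, made of $n\ge2$ consecutive circular arcs or segments, which may be reduced to points. If it has length $\ell$ and encloses signed area $1$, then
\[
\ell+\mu\sum_e\tau(x_e)+0.0505\,(n-6)\ge2\mu.
\]
Equality holds only if the arcs are the six sides of a regular hexagon.
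\end{theoremletter}

For a polygon $U$, with $\pa U$ oriented counterclockwise, we set
\[
D(U)=P(U)+\mu\sum_e\tau(x_e)+0.0505\,(n(U)-6)-2\mu\sqrt{|U|}.
\]
Dido's inequality $|x_e|\le\ell_e^2/2\pi$ gives
\begin{equation}\label{dido}
\mu\,|\tau(x_e)|\le\frac{\mu\,\ell_e}{2\sqrt\pi}\le0.6\,\ell_e.
\end{equation}
We call $U$ \emph{$\e$-regular} if it has six edges, with $\ell_e\le1$ and $|\kappa_e|\le\e$, and if its consecutive vertices lie within $\e$ of those of a regular hexagon of unit area. For a polygon with six edges, the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\sum_e\kappa_e\ell_e=0.
\end{equation}

\begin{lemma}\label{lemma polygon}
There is $\e_0>0$ such that for every $\e\in(0,\e_0]$ one can find $\delta\in(0,1/4)$ and $c>0$ with the following property. If $U$ is a polygon with $||U|-1|\le\delta$, then
\[
D(U)\ge
\begin{cases}
c\,\max_e\kappa_e^2&\mbox{if $U$ is $\e$-regular,}\\
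c\,(P(U)+n(U))&\mbox{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
{\it Step one}: Let $U$ be $\e$-regular and let $\kappa=\max|\kappa_e|$. Let $H$ be the hexagon bounded by the chords, and $\omega$ the largest difference between the lengths of two sides of $H$. The constants in this step are absolute.

Two consecutive sides of $H$ differ by at least $\omega/3$. Move their common vertex parallel to the line through its two neighbors, until these sides are equal. The area is unchanged and, by uniform convexity, the perimeter decreases by at least $c\,\omega^2$. The isoperimetric inequality for hexagons then gives $P(H)\ge2\mu\sqrt{|H|}+c\,\omega^2$. Also, $P(U)\ge P(H)+c\,\kappa^2$.

Since $x_e=\kappa_e\ell_e^3/12+O(\kappa^3)$, \eqref{GB} implies that $X=\sum x_e=O(\kappa\omega+\kappa^3)$. We have $\tau(x_e)=x_e$ and $|U|=|H|+X$, and both areas are $1+O(\e)$. Therefore
\[
D(U)\ge c(\kappa^2+\omega^2)+\mu X\Big(1-\frac2{\sqrt{|U|}+\sqrt{|H|}}\Big)
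\ge c(\kappa^2+\omega^2)-C\e(\kappa\omega+\kappa^3).
\]
This proves the first inequality if $\e_0$ is small.

\medskip

\noindent{\it Step two}: If the second inequality fails for all $\delta$ and $c$, there are polygons $U_j$ which are not $\e$-regular, with $|U_j|\to1$ and $D(U_j)\le(P(U_j)+n(U_j))/j$. By \eqref{dido}, $D(U_j)\ge0.4\,P(U_j)+0.05\,n(U_j)-5$, so $P(U_j)$ and $n(U_j)$ are bounded. After translating and passing to a subsequence, $n(U_j)$ is constant, and the initial point, initial direction, length and total turning of each edge converge. The limit curve encloses signed area $1$ and, as $\limsup D(U_j)\le0$, gives equality in Theorem \ref{thm hales}. So the edges of $U_j$ converge smoothly to the sides of a regular hexagon, and $U_j$ is $\e$-regular for $j$ large. This is a contradiction.
\end{proof}

Once $\e$ is fixed, a chamber is called \emph{regular} if it is an $\e$-regular polygon. All other chambers, the exterior included, are \emph{irregular}. For a regular chamber $h$ we set
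\[
g(h)=\max\{|\xi_v|:v\mbox{ is a vertex of }h\},\qquad M(h)=\max\{|w_e|:e\mbox{ is an edge of }h\}.
\]
By \eqref{xi}, taking maxima over the edges of $h$,
\begin{equation}\label{g kappa}
\max|\kappa_e|\le g(h)\le2\max|\kappa_e|\le2\e,\qquad M(h)\le3\e.
\end{equation}

\begin{proposition}\label{prop defects}
Let $\e$ and $\delta$ be as in Lemma \ref{lemma polygon}. If \eqref{hp} holds and $\E$ is isoperimetric with areas $m\in[1-\delta,1+\delta]^N$, then
\begin{equation}\label{defects}
\sum_{h\ {\rm irregular}}\big(P(\E(h))+n_h\big)+\sum_{h\ {\rm regular}}g(h)^2\le C(\e)\Big(I_N(m)-\mu\sum_{h=1}^N\sqrt{m_h}\Big).
\end{equation}
In particular, $I_N(m)\ge\mu\sum\sqrt{m_h}$.
\end{proposition}

\begin{proof}
Add up $D(\E(h))$ for $1\le h\le N$. The terms $\tau(x_e)$ cancel, except on $\pa\E(0)$. By Lemma \ref{lemma connected}, $\sum_{h\ge1}(n_h-6)=-6-n_0$. Using \eqref{dido} we obtain
\[
\sum_{h=1}^ND(\E(h))+0.4\,P(\E(0))+0.05\,n_0\le2P(\E)-2\mu\sum_{h=1}^N\sqrt{m_h}.
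\]
We conclude by Lemma \ref{lemma polygon} and \eqref{g kappa}.
\end{proof}

\section{Rigidity of the pressure}\label{sec pressure}

The goal of this section is to show that, in a cluster of concave type, the pressure gradient varies very slowly away from the irregular chambers. All constants are absolute, and in particular independent of $N$. Two chambers are \emph{adjacent} if they share an edge, and the \emph{distance} between chambers is the one in the adjacency graph.

\begin{lemma}\label{lemma one cell}
If $h$ is an $\e$-regular chamber of an isoperimetric cluster, with $\e\le\e_0$, and $v,v'$ are vertices of $h$, then
\begin{align}
|\xi_v-\xi_{v'}|&\le C\big(M(h)+g(h)^2\big),\label{xi oscillation}\\
\Big|\sum_{e\subset\pa\E(h)}w_e\Big|&\le C\big(\e\,M(h)+g(h)^2\big).\label{trace}
\end{align}
\end{lemma}

\begin{proof}
Write $M=M(h)$ and $g=g(h)$. Let $v,v'$ be the endpoints of an edge $e$ with normal $\nu$. The frames $(\nu(v),\co_{e,v})$ and $(\nu(v'),-\co_{e,v'})$ differ by a rotation of angle at most $g$. By \eqref{xi} and \eqref{w}, the components of $\xi_v$ and $\xi_{v'}$ in the respective frames differ by $0$ and by $2|w_e|/\sqrt3$. This gives \eqref{xi oscillation}.

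Number the edges cyclically. Let $\nu_j$ be the outer normal at the midpoint of the $j$th edge, and $d_j=p_k-p_h$, where $k$ is the chamber across that edge. Then $w_j=d_j-d_{j-1}-d_{j+1}$, so that
\begin{equation}\label{laplacian}
\sum_jw_j=-\sum_jd_j.
\end{equation}
Fix a vertex $v$ of $h$. By \eqref{xi} and \eqref{xi oscillation}, $r_j=d_j-\xi_v\cdot\nu_j=O(M+g^2)$. The angle from $\nu_j$ to $\nu_{j+1}$ is $\pi/3+O(g)$, so $\sum\nu_j=O(g)$. The outer normal has zero integral on $\pa\E(h)$, so $\sum\ell_j\nu_j=O(g)$. Now \eqref{GB} says that $\sum\ell_jd_j=0$, whence $\sum\ell_jr_j=O(g^2)$. Since $\ell_j=\mu/3+O(\e)$,
\[
\sum_jd_j=\sum_jr_j+O(g^2)=O(\e M+g^2).\qedhere
\]
\end{proof}

Let $\B_j$ be the ball of radius $j$ about $0$ in the triangular lattice $\LL$, for the graph distance. It has $3j(j+1)+1$ points. Bounded discrete harmonic functions on $\LL$ are constant. By a diagonal argument we can thus fix $L>100$ such that
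\begin{equation}\label{liouville}
\mbox{if $f:\B_L\to[-1,1]$ is harmonic in $\B_{L-1}$, then $|f-f(0)|\le\frac1{64}$ on $\B_{100}$.}
\end{equation}
Suppose that all chambers within distance $L+1$ from $h$ are $\e$-regular. We then denote by $\bar M(h)$ and $\bar g(h)$ the maxima of $M$ and $g$ over the chambers within distance $L$ from $h$. By \eqref{xi oscillation}, $\bar g\le g(h)+CL(\bar M+\bar g^2)$. Since $\bar g\le2\e$, for small $\e$ we get
\begin{equation}\label{gbar}
\bar g(h)^2\le8\,g(h)^2+C_0\,\bar M(h)^2.
\end{equation}

\begin{lemma}\label{lemma local}
There are $\e_1\in(0,\e_0]$ and $C_1\ge1$ with the following property. If $\E$ is of concave type and all chambers within distance $L+1$ from $h$ are $\e_1$-regular, then
\[
M(h)\le\frac{\bar M(h)}{32}+C_1\,g(h)^2.
\]
\end{lemma}

\begin{proof}
We argue by contradiction, along a sequence of clusters and chambers for which the inequality fails with $\e_1\to0$ and $C_1\to\infty$. The index of the sequence is omitted. By \eqref{g kappa} and \eqref{gbar},
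\begin{equation}\label{regime}
M(h)>\frac{\bar M}{32}>0,\qquad\bar M\to0,\qquad\bar g^2=o(\bar M).
\end{equation}

\medskip

\noindent{\it Step one}: We linearize. Adjacent regular chambers are close to regular hexagons lying on opposite sides of a common side. By induction on the distance from $h$, after a rigid motion each chamber within distance $L+1$ is $o(1)$-close to one tile of the honeycomb. Distinct chambers, being disjoint, are close to distinct tiles. We can thus identify these chambers with the points of $\B_{L+1}$, respecting adjacency, and with $h=0$.

Along a subsequence, $w_e/\bar M\to\bar w_e\in[-1,1]$ for all the edges of the chambers in $\B_L$. By \eqref{trace} and \eqref{regime},
\begin{equation}\label{zero diagonal}
\sum_{e\subset\pa\E(x)}\bar w_e=0,\qquad\forall x\in\B_L.
\end{equation}
Let $\omega_1,\dots,\omega_6$ be the neighbors of $0$, in cyclic order. On the edge between $x$ and $x+\omega_i$ the value of $w$ is
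\[
w^i(x)=p_x+p_{x+\omega_i}-p_{x+\omega_{i-1}}-p_{x+\omega_{i+1}}.
\]
By \eqref{laplacian} and \eqref{zero diagonal}, the discrete Laplacian of $p$ is $o(\bar M)$ on $\B_L$. Hence the limit $\bar w^i$ of $w^i/\bar M$ is harmonic in $\B_{L-1}$. By \eqref{regime} there is $i$ with $|\bar w^i(0)|\ge1/32$, and then $|\bar w^i|\ge1/64$ on $S=\B_{100}$ by \eqref{liouville}.

\medskip

\noindent{\it Step two}: We find a large space on which $Q$ is positive. Call \emph{inner} the edges of the chambers in $S$, and let $X$ be the space of the normal fields vanishing on all the other edges. Parametrizing each edge over $[0,1]$ with constant speed, we regard $X$ as a fixed Hilbert space, with the $H^1$ norm.

For a function $a$ supported in $S$, let $u_a\in X$ be given by $(u_a)_{xy}=a_x-a_y$. These fields form a subspace $X_0$ of dimension $\#S$. It contains every field in $X$ which is constant on each edge. Indeed, such a field is a closed cochain on the triangulated disk $\B_{101}$, and it vanishes along the boundary cycle. Let $X_1$ be the orthogonal complement of $X_0$ in $X$. By compactness, $\sum_e\int_e|r'|^2\ge c\|r\|^2$ for $r\in X_1$. The remaining coefficients in \eqref{Q} are $O(\bar g)$, and $u_a'=0$. So, eventually,
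\begin{equation}\label{blocks}
Q(r)\ge c\,\|r\|^2,\qquad|Q(u_a,r)|\le C\,\bar g\,|a|\,\|r\|,\qquad\forall r\in X_1.
\end{equation}
By \eqref{w}, \eqref{regime} and \eqref{zero diagonal}, with sums over the inner edges $e=xy$,
\[
Q(u_a)=-\sum_e\Big(\kappa_e^2\ell_e+\frac{2w_e}{\sqrt3}\Big)(a_x-a_y)^2
=\bar M\Big(\frac4{\sqrt3}\sum_e\bar w_e\,a_xa_y+o(1)|a|^2\Big).
\]
For each of the $1801$ points $x\in4\B_{24}$ consider the function
\[
1_{\{x\}}+\mathrm{sign}(\bar w^i(x))\,1_{\{x+\omega_i\}}.
\]
The supports of these functions lie in $S$, and are disjoint and not adjacent to each other. On their span $A$ we thus have $\sum_e\bar w_ea_xa_y\ge|a|^2/128$, and eventually $Q(u_a)\ge c\,\bar M|a|^2$. Since $\bar g^2=o(\bar M)$, \eqref{blocks} shows that $Q$ is positive definite on $\{u_a:a\in A\}\oplus X_1$. This subspace has codimension $\#S-1801$ in $X$.

\medskip

\noindent{\it Step three}: We localize \eqref{concave type}. The ring $\B_{101}\setminus S$ consists of $606$ chambers. The only edges that touch an inner edge without being inner are the $606$ edges between consecutive chambers of the ring, and each does so at one endpoint.

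Take $\alpha\in\R^N$ supported in $S$, and write $u^\alpha=u_{\rm in}+u_{\rm out}$, where $u_{\rm in}$ is the restriction of $u^\alpha$ to the inner edges. We impose $1212$ linear conditions on $\alpha$. First, on each of the $606$ edges above, $u^\alpha$ has to vanish at the endpoint in question. Then $u_{\rm in}$ and $u_{\rm out}$ are normal fields, and $u_{\rm in}\in X$. Second, $V(u_{\rm in})_k=0$ for every $k$ in the ring. Then $V(u_{\rm in})=\alpha$ and $V(u_{\rm out})=0$. As $Q$ is a sum over the edges, \eqref{stable} and \eqref{concave type} give
\[
Q(u_{\rm in})=Q(u^\alpha)-Q(u_{\rm out})\le0.
\]
The map $\alpha\mapsto u_{\rm in}$ is injective, so $Q\le0$ on a subspace of $X$ of dimension at least $\#S-1212$. This subspace meets the one found in step two in a nonzero vector, a contradiction.
\end{proof}

\begin{proposition}\label{prop rigidity}
There are $\e_2\in(0,\e_1]$ and $C$ with the following property. If $\E$ is of concave type, $j\ge1$, and all chambers within distance $jL+1$ from $h$ are $\e_2$-regular, then
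\[
|\xi_v-\xi_{v'}|\le C\big(|\xi_v|^2+16^{-j}\big)\qquad\mbox{for all vertices $v,v'$ of $h$.}
\]
\end{proposition}

\begin{proof}
Suppose that $M(h)>2C_1g(h)^2$. By Lemma \ref{lemma local} there is $h'$ within distance $L$ from $h$ such that $M(h')=\bar M(h)>16M(h)$. By \eqref{gbar} and \eqref{g kappa}, if $\e_2$ is small then
\[
g(h')^2\le\Big(\frac1{4C_1}+3C_0\e_2\Big)M(h')<\frac{M(h')}{2C_1}.
\]
So $h'$ satisfies the same assumption as $h$. After $j$ steps we reach a regular chamber where $M$ exceeds $16^jM(h)$. Since $M\le1$ on regular chambers, we conclude that in every case
\[
M(h)\le2C_1g(h)^2+16^{-j}.
\]
By \eqref{xi oscillation}, $|\xi_v-\xi_{v'}|\le C(g(h)^2+16^{-j})$. As $g(h)\le2\e_2$, for $\e_2$ small this implies $g(h)\le2|\xi_v|+C\,16^{-j}$, and the assertion follows.
\end{proof}

\section{Honeycombs with walls of dislocations}\label{sec walls}

We now construct clusters with about $R^2$ chambers, whose areas take essentially $J$ different values. Separating the $J$ groups of chambers by lines of defects would cost a length of order $R\sqrt J$. With sparse dislocations the cost is $O(R)$.

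\begin{proposition}\label{prop walls}
For every $\delta\in(0,1/4)$ there are constants $K$ and $C$ with the following property. Let $J$ be a large integer, and set
\[
R=J^5,\qquad\sigma=\frac1{KJ}.
\]
Then there are $N\in[R^2/2,2R^2]$ and $m\in(1-\delta/2,1+\delta/2)^N$ such that
\begin{equation}\label{upper}
I_N(m)<\mu\sum_{h=1}^N\sqrt{m_h}+CR.
\end{equation}
Moreover, all but $CR^2/J^2$ of the indices $h$ can be divided into classes $G_0,\dots,G_{J-1}$ with
\begin{equation}\label{classes}
\#G_j\le\frac{CR^2}J,\qquad\Big|\frac\mu{2\sqrt{m_h}}-\frac\mu2-j\sigma\Big|<\frac\sigma{20},\quad\forall h\in G_j.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step one}: Let $\lambda=KJ$, $t_j=jR/J$ and $s(\zeta)=(1+e^{-\zeta})^{-1}$. Consider the meromorphic function
\[
\psi(z)=1+\frac b\lambda\sum_{j=1}^Js\Big(\frac{2\pi(z-t_j)}\lambda\Big).
\]
Its poles are the points of $t_j+i\lambda(\Z+1/2)$, $1\le j\le J$, and each has residue $b/2\pi$. Since $ib\in\LL$, a primitive $\Phi$ of $\psi$ is well defined modulo $\LL$.

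We have $|s(\zeta)-1_{\{\mathrm{Re}\,\zeta>0\}}|\le2e^{-|\mathrm{Re}\,\zeta|}$ for $|\mathrm{Re}\,\zeta|\ge1$. At distance $\varrho$ from the poles of $s$, we have $|s|\le C(1+\varrho^{-1})$, $|s'|\le C\varrho^{-2}$ and $|s''|\le C\varrho^{-3}$. Let $r(z)$ be the distance from $z$ to the poles of $\psi$, and let $\Omega=(0,R)^2$. The lines $\{\mathrm{Re}\,z=t_j\}$ are $R/J$ apart, and $\lambda=o(R/J)$. In particular $r\le2R/J$ within distance $4$ from $\Omega$. Summing over $j$ we find that, on this set,
\begin{equation}\label{psi}
|\psi-1|\le\frac CK+\frac Cr,\qquad|\psi'|\le\frac C{r^2},\qquad|\psi''|\le\frac C{r^3},
\end{equation}
with $C$ absolute. We fix $K\ge8$ so large that the first bound gives $|\psi-1|\le\delta/10$ where $r\ge K/2$. From now on constants may depend on $K$.

\medskip

\noindent{\it Step two}: Call $z\in\Omega$ a \emph{center} if $r(z)\ge K$ and $\Phi(z)\in\LL$. A branch of $\Phi$ is injective on the disk of radius $4$ about a center $z$, and its image contains the tile centered at $\Phi(z)$. Let $U_z$ be the preimage of that tile. Branches differ by elements of $\LL$, so the sets $U_z$ are disjoint and adjacent ones share a side. The centers are at mutual distance at least $1$. Let $\F$ be the cluster with chambers $U_z$, and $m=\vol(\F)$. Then $|m_h-1|<\delta/2$.

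Only $J(R/\lambda+3)\le CR$ poles can be nearest to some point of $\Omega$. The chambers cover all the points of $\Omega$ with $r\ge K+2$ and distance at least $2$ from $\pa\Omega$, up to a null set. Hence $R^2/2\le N\le2R^2$ and $P(\F(0))\le CR$.

The area and the perimeter of $U_z$ are the integrals of $|(\Phi^{-1})'|^2$ over the tile and of $|(\Phi^{-1})'|$ over its boundary. Expand both integrands at the center of the tile. The linear terms integrate to zero by symmetry, and the second derivatives are $O(r(z)^{-3})$ by \eqref{psi}. Therefore
\begin{equation}\label{cell}
|U_z|=|\psi(z)|^{-2}+O(r(z)^{-3}),\qquad P(U_z)=2\mu\,|\psi(z)|^{-1}+O(r(z)^{-3}).
\end{equation}
Grouping the centers according to their nearest pole gives $\sum_zr(z)^{-3}\le CR$. Thus $P(\F)\le\mu\sum\sqrt{m_h}+CR$, which proves \eqref{upper}.

\medskip

\noindent{\it Step three}: Let $G_j$ consist of the chambers whose center satisfies $t_j+\lambda J\le\mathrm{Re}\,z\le t_{j+1}-\lambda J$. Then $\#G_j\le CR^2/J$, and at most $C\lambda J^2R\le CR^2/J^2$ chambers are left out. On $G_j$ we have $\psi(z)=1+jb/\lambda+O(e^{-J})$ and $r(z)\ge\lambda J$. Since $\mu b/2\lambda=\sigma$, \eqref{classes} follows from \eqref{cell}.
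\end{proof}

\section{Proof of the non-concavity theorem}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Assume \eqref{hp}. Fix $\e\le\e_2$, subject to one further absolute smallness condition in step four. Take $\delta$ from Lemma \ref{lemma polygon}, and apply Proposition \ref{prop walls}. We shall let $J\to\infty$, and all constants are independent of $J$. The conclusions of Proposition \ref{prop walls} persist under small changes of $m$. By Proposition \ref{prop generic} we may thus assume that there is an isoperimetric cluster $\E$ of concave type with areas $m$, for which \eqref{supergradient} holds.

\medskip

\noindent{\it Step one}: We show that the pressure is close to a step function. Let $f(t)=\mu\sqrt t$ and $\gamma=\sigma/20$, and let $T$ be the set of those $h\ge1$ with $|p_h-f'(m_h)|>\gamma$. Define $\alpha_h=\gamma\,\mathrm{sign}(f'(m_h)-p_h)$ for $h\in T$, and $\alpha_h=0$ otherwise. For $J$ large, $m+\alpha\in[1-\delta,1+\delta]^N$. By Proposition \ref{prop defects}, \eqref{supergradient} and \eqref{upper},
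\[
\sum_hf(m_h+\alpha_h)\le I_N(m+\alpha)\le\sum_hf(m_h)+CR+p\cdot\alpha.
\]
Since $|f''|\le1$ on $[3/4,5/4]$, this gives $\gamma^2\,\#T/2\le CR$. Hence $\#T\le CJ^2R\le CR^2/J^2$.

Let $A$ be the union of the bounded chambers that belong to $T$ or to none of the classes. Every other bounded chamber belongs to some $G_j$ and, by \eqref{classes}, satisfies $|p_h-\mu/2-j\sigma|\le\sigma/10$. Define $p(y)=p_h$ for $y\in\E(h)$, $h\ge1$. We have proved that
\begin{gather}
|A|\le\frac{CR^2}{J^2},\qquad\dist\Big(p(y),\frac\mu2+\sigma\Z\Big)\le\frac\sigma{10}\quad\mbox{if $y\notin A$},\label{steps}\\
|\{y:|p(y)-t|\le5\sigma\}|\le\frac{CR^2}J,\qquad\forall t\in\R.\label{thin}
\end{gather}

\medskip

\noindent{\it Step two}: Call a chamber \emph{deep} if all chambers within distance $L\lceil\log R\rceil+1$ from it are regular. By Proposition \ref{prop rigidity}, any two vertices of a deep chamber satisfy
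\begin{equation}\label{deep}
|\xi_v-\xi_{v'}|\le C\big(|\xi_v|^2+R^{-5/2}\big).
\end{equation}
By \eqref{upper}, the left-hand side of \eqref{defects} is at most $CR$. In particular at most $CR$ regular chambers are adjacent to an irregular one. A regular chamber which is not deep is joined to one of these by a chain of at most $C\log R$ regular chambers. Regular chambers have diameter at most $2$ and area at least $3/4$, so at most $CR\log^2R$ chambers are not deep. The union $\Gamma$ of their boundaries, $\pa\E(0)$ included, satisfies
\[
\mathcal H^1(\Gamma)\le CR\log^2R.
\]

\medskip

\noindent{\it Step three}: We choose a base point. Let $\ell=RJ^{-1/4}$, and let $\beta(x)$ be the measure of the set of $\theta\in[0,2\pi)$ such that the segment from $x$ to $x+\ell e^{i\theta}$ meets $\Gamma$. For fixed $\theta$, the points $x$ with this property fill an area at most $\ell\,\mathcal H^1(\Gamma)$. Hence
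\[
\int_{\R^2}\beta\le CR^2J^{-1/4}\log^2R=o(R^2).
\]
By \eqref{defects}, at most $CR\sigma^{-3}=o(R^2)$ regular chambers have $g>\sigma^{3/2}$. Also, $|A|=o(R^2)$, while the deep chambers cover an area at least $R^2/4$. By the inequalities of Chebyshev and of Hardy--Littlewood, for $J$ large there are a deep chamber $h$ and a point $x\in\E(h)$ with
\begin{equation}\label{base}
g(h)\le\sigma^{3/2},\qquad\beta(x)\le\frac1{10},\qquad|A\cap B_{x,r}|\le\frac{r^2}{10},\quad\forall r>0.
\end{equation}
Here $B_{x,r}$ is the disk with center $x$ and radius $r$. Let $\xi$ be the pressure gradient at a vertex of $h$, and set
\[
\rho=\min\Big\{\ell,\frac{4b\sigma}{|\xi|}\Big\}.
\]
Then $\rho\ge1$ and $|\xi|\le5\sigma/\rho$. A point $y\in B_{x,\rho}\setminus\pa\E$ is called \emph{visible} if the segment $[x,y]$ does not meet $\Gamma$. By \eqref{base}, the points of $B_{x,\rho}$ that are not visible fill an area at most $\rho^2/20$.

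\medskip

\noindent{\it Step four}: We claim that, for $J$ large,
\begin{equation}\label{affine}
\Big|p(y)-p_h-\frac{\xi\cdot(y-x)}b\Big|\le\frac\sigma{10}\qquad\mbox{for every visible $y$.}
\end{equation}
All chambers whose closure meets $[x,y]$ are deep, and there are at most $C_2\rho$ of them, with $C_2$ absolute. Chambers with intersecting closures are adjacent. So there is a chain $h=h_0,h_1,\dots,h_q$ of adjacent deep chambers with $y\in\E(h_q)$ and $q\le C_2\rho$. Let $v_i$ be an endpoint of the edge between $h_i$ and $h_{i+1}$, and let $\nu_i=\nu_{h_ih_{i+1}}(v_i)$.

As long as the pressure gradients along the chain have norm at most $6\sigma/\rho$, \eqref{deep} gives
\[
|\xi_{v_i}-\xi|\le C\rho\Big(\frac{\sigma^2}{\rho^2}+R^{-5/2}\Big)\le C\,\frac\sigma\rho\Big(\sigma+\frac{R^{-1/2}}\sigma\Big)=o\Big(\frac\sigma\rho\Big).
\]
By induction, this estimate holds along the whole chain. Let $z_i$ be the mean of the vertices of $h_i$. Since the chambers are $\e$-regular, $z_{i+1}-z_i=b\,\nu_i+O(\e)$. By \eqref{xi},
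\[
p(y)-p_h=\sum_i\xi_{v_i}\cdot\nu_i=\xi\cdot\sum_i\nu_i+o(\sigma)=\frac{\xi\cdot(z_q-z_0)}b+O(\e\sigma)+o(\sigma).
\]
The constant in $O(\e\sigma)$ is absolute, and we require $\e$ to make this term at most $\sigma/20$. Replacing $z_q-z_0$ by $y-x$ costs $O(|\xi|)=o(\sigma)$, by \eqref{base}. This proves \eqref{affine}.

\medskip

\noindent{\it Step five}: Suppose that $\rho=\ell$. By \eqref{affine}, $|p-p_h|\le5\sigma$ on the visible set. Its area is at least $3\ell^2=3R^2J^{-1/2}$, which contradicts \eqref{thin} for $J$ large.

Suppose instead that $\rho=4b\sigma/|\xi|$. The affine function in \eqref{affine} is then $p_h+4\sigma t$, where $t=(y-x)\cdot\xi/(\rho|\xi|)$. The interval $[p_h-\sigma,p_h+\sigma]$ contains an open interval of length $3\sigma/5$ whose points are at distance more than $\sigma/5$ from $\mu/2+\sigma\Z$. It corresponds to a strip of width $3\rho/20$ inside $\{|t|\le1/4\}$, which meets $B_{x,\rho}$ in an area at least $\rho^2/4$. By \eqref{affine} and \eqref{steps}, every visible point of this strip belongs to $A$. Thus \eqref{base} gives
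\[
\frac{\rho^2}4\le\frac{\rho^2}{10}+\frac{\rho^2}{20},
\]
again a contradiction. Hence \eqref{hp} is false, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
The function $I_N^2$ is positive and homogeneous of degree one. If $\{I_N\ge1\}$ were convex, then $I_N^2$ would be concave, and so would $I_N$. This proves (i).

Let $I_N^\Sigma$ be the profile of a closed connected surface $\Sigma$. Since limits of concave functions are concave, (ii) follows from
\[
\lim_{t\to0^+}t^{-1/2}I_N^\Sigma(tm)=I_N(m),\qquad\forall m\in\R^N_+.
\]
To prove this, note that geodesic disks of radius $r$ have area-preserving charts whose bi-Lipschitz constants tend to $1$ uniformly as $r\to0$. Indeed, if $a$ is the area density in normal coordinates, one can take $(x_1,x_2)\mapsto(\int_0^{x_1}a(s,x_2)\,ds,x_2)$. Transplanting a rescaled planar minimizer gives the upper bound.

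Conversely, a minimizer in $\Sigma$ with areas $tm$ is bounded by a finite network \cite{Mor94}, of length $O(\sqrt t)$. Enclose each component of the network in a disk, and merge disks that meet. We obtain finitely many disjoint closed disks whose radii add up to $O(\sqrt t)$. Their complement is connected and has almost full area, so it lies in the exterior chamber. Transplanting the disks to disjoint regions of the plane gives the lower bound.
\end{proof}

\appendix

\section{Proof of the variation formulas}\label{appendix}

Formulas \eqref{variations} and \eqref{stable} are standard, see \cite{HMRR02,Wic04}. We include the computation because the vertex terms are essential above. Let the edges move smoothly with a velocity $X$ that is single-valued at the vertices, and let $u=X\cdot\nu$. Keeping $p$ fixed,
\[
\frac d{dt}\big(P(\E_t)-p\cdot\vol(\E_t)\big)=\sum_{e}\int_{e}(\kappa-p_h+p_k)\,u_{hk}+\sum_vX(v)\cdot\sum_{e\ni v}\co_{e,v},
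\]
where $e$ separates $h$ from $k$. By Theorem \ref{thm plateau}, the factors $\kappa-p_h+p_k$ and $\sum_e\co_{e,v}$ vanish at $t=0$. At that time the derivative of $\kappa$ is $-u''-\kappa^2u$, and the derivative of $\co$ is $(\pa_{\co}u-\kappa\,X\cdot\co)\,\nu$. After an integration by parts, the second derivative is
\[
\sum_e\int_e\big(|u'|^2-\kappa_e^2u^2\big)-\sum_v\sum_{e\ni v}\kappa_e\,u\,(X\cdot\co_{e,v}).
\]
At a vertex, label $1,2,3$ the edges $hk$, $kl$, $lh$. Then $u_1=-u_2-u_3$ and $X\cdot\co_1=(u_2-u_3)/\sqrt3$. Summing cyclically,
\[
-\sum\kappa_1u_1(X\cdot\co_1)=\sum\frac{\kappa_1(u_2^2-u_3^2)}{\sqrt3}=\sum\frac{\kappa_3-\kappa_2}{\sqrt3}\,u_1^2.
\]
Since $\kappa_3-\kappa_2=2p_l-p_h-p_k$, \eqref{variations} follows from \eqref{w}.

The vertex condition ensures that every smooth normal field is the normal component of some velocity $X$. The map $V$ is onto $\R^N$, because the adjacency graph is connected. If $V(u)=0$, the implicit function theorem thus gives a correction of order $t^2$ to $\mathrm{Id}+tX$ which preserves all the areas. Minimality then yields $Q(u)\ge0$, and \eqref{stable} follows by density.

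\end{document}
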